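\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title{Exact Solution of the Random Transportation and Assignment Problems with Gumbel Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the transportation problem with independent Gumbel weights exactly, for
every size and all supplies and demands. For generic margins, the optimal plan
has the law of a last-in-first-out plan for a random cyclic order, and the dual
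potentials are given by Dirichlet variables. This yields a formula of Spitzer
type for the expected optimum, and shows that a parametric simplex method needs
at most $N\log N$ pivots on average for $N$ nodes. For the assignment problem,
the moment generating function of the optimum is a ratio of Gamma functions. A
Berry--Esseen bound and a large deviation principle follow. The second-order
asymptotics carry over to all integrable weights in the Gumbel domain of
attraction. Finally, we determine the workers' share of the surplus in random
assignment games with exponential productivities.
\end{abstract}

\section{Introduction}\label{sec-intro}

Few random optimization problems can be solved exactly at every size. The best
known example is the $n\times n$ assignment problem with independent standard
exponential costs. Its expected minimum tends to $\pi^2/6$ \citep{aldous}, and it
equals $\sum_{k\le n}k^{-2}$, as conjectured by \citet{parisi} and proved by
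\citet{lw} and \citet{nps}. The law of the minimum was studied by \citet{alm} and
\citet{wastlund26}, and \citet{mordant} recently proved a central limit theorem
for the minimum cost assignment.

Much less is known in two directions. The first is the transportation problem,
where the unit margins are replaced by arbitrary supplies and demands.
\citet{dfm} bound its expected cost. The exact formulae of \citet{wastlund10}
allow integer margins, but they concern edges that carry at most one unit each.
To our knowledge, no analogue of Parisi's formula for arbitrary margins is known
for any continuous weight distribution. The second direction is maximization
with unbounded weights. \citet{ms} found the leading order of the expected
maximum assignment for Gaussian weights, and \citet{lt} did so for a large class
that includes exponential and Gumbel weights. \citet{moskalenko} treated
rectangular matrices and proved exponential tail bounds. These results leave
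open the second-order term and the limit law. Unbounded weights are also the
unresolved case in the study of random assignment games by \citet{hr}.
\medskip

We show that both problems have explicit solutions when the weights are Gumbel
distributed. Let $R$ be a set of $m$ rows and $C$ a disjoint set of $n$ columns,
and put $V=R\cup C$ and $N=m+n$. The \emph{margins} are supplies $a_i\ge0$,
$i\in R$, and demands $b_j\ge0$, $j\in C$, with common total $A$. We collect them
in the vector $x\in\R^V$ given by $x_i=a_i$ and $x_j=-b_j$, and for $S\subset V$
we write
$$a_S=\sum_{i\in S\cap R}a_i,\qquad b_S=\sum_{j\in S\cap C}b_j,\qquad x_S=a_S-b_S .$$
A \emph{plan} is a non-negative matrix $X$ with row sums $a_i$ and column sums
$b_j$. We study
\begin{equation}\label{eq:def}
M=M(x)=\max_{X\text{ plan}}\ \sum_{i,j}X_{ij}G_{ij},
\end{equation}
where the $G_{ij}$ are independent with $\Prob(G_{ij}\le g)=\exp(-e^{-g})$.

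Let $\gamma$ be Euler's constant and $H_k=\sum_{l=1}^k1/l$. We prove that, for
$N\ge3$ and all margins,
\begin{equation}\label{eq:mean}
\E M=(\gamma+H_{N-3})A-\frac12\sum_{k=2}^{N-2}
\frac{(k-2)!\,(N-k-2)!}{(N-3)!}\sum_{S\subset V,\ |S|=k}(x_S)^+ .
\end{equation}
For the maximum $M_n$ of the $n\times n$ assignment problem, we obtain the whole
law in closed form:
\begin{equation}\label{eq:assignment}
\E e^{tM_n}=\frac{n!\;\Gamma(1-t)^n\,\Gamma(2-t)^n}{\Gamma(n+1-nt)},\qquad t<1 .
\end{equation}

As a first example, let $m=n=2$. The plans form a segment, along which $X_{11}$
runs through an interval of length $\mu=\min_{w\in V}|x_w|$. The slope of the
objective is $D=G_{11}-G_{12}+G_{22}-G_{21}$, a sum of two independent logistic
variables, so that $\E M=\gamma A+\mu\,\E D^+=\gamma A+\mu$. This agrees with
\eqref{eq:mean}. For generic margins, each end of the segment uses three of the
four edges. These three weights determine the dual solution, and the fourth only
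has to stay below a threshold.

We use the same split in general. The weights on a spanning tree determine the
dual solution, and the others remain independent under their thresholds.
Conditioning on an optimal basis in this way goes back to \citet{karp} and
\citet{dfm}. Separating the variables that attain a maximum from the rest also
underlies conditional sampling of max-stable processes \citep{dem,os}. The
special feature of Gumbel weights is that the density of the dual solution
factorizes, and that the remaining sums over trees can be evaluated.
\medskip

Section \ref{sec-tight} derives the joint law of the optimal tree and the dual
potentials. In Section \ref{sec-stack}, the optimal plan is described by a random
cyclic order. Section \ref{sec-margins} contains formula \eqref{eq:mean}, its
limit and the expected number of simplex pivots. Formula \eqref{eq:assignment}
and its consequences are proved in Section \ref{sec-unit}. Other weight
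distributions are treated in Section \ref{sec-approx}, and assignment games in
Section \ref{sec-game}. After a discussion (Section \ref{sec-discussion}), the
proofs for Section \ref{sec-margins} are given in Section \ref{sec-calc}.

\section{Tight edges and the law of the potentials}\label{sec-tight}

This section separates the weights that determine the solution from those that
do not, and computes the law of both parts.
\medskip

By linear programming duality,
\begin{equation}\label{eq:dual}
M=\min\Big\{\sum_ia_iu_i+\sum_jb_jv_j:\ u_i+v_j\ge G_{ij}\text{ for all }i,j\Big\}.
\end{equation}
We identify $(u,v)$ with $(u+c,v-c)$, $c\in\R$, and call an edge $(i,j)$
\emph{tight} if $u_i+v_j=G_{ij}$. The margins are \emph{generic} if $x_S\ne0$
whenever $\emptyset\ne S\ne V$.

By a \emph{tree} we mean a spanning tree of the complete bipartite graph on $R$
and $C$. A tree $T$ supports exactly one real matrix $X^T$ with the given margins.
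Indeed, if $(i,j)\in T$ and $S$ is the component of $i$ in $T\setminus\{(i,j)\}$,
then
\begin{equation}\label{eq:flow}
X^T_{ij}=x_S .
\end{equation}
We call $T$ \emph{feasible} if all these numbers are positive, and denote the set
of feasible trees by $\TT(x)$. The \emph{potentials} of $T$ are the unique
$(u,v)$ for which all edges of $T$ are tight. We call $T$ \emph{admissible} if its
potentials satisfy the constraints in \eqref{eq:dual}. Feasibility depends only on
the margins, and admissibility only on the weights. The following facts are
standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $M(x)$ is continuous in $x$, and $|M(x)|\le A\max_{i,j}|G_{ij}|$.
\item If $x$ is generic, then almost surely exactly one tree $T^*$ is both feasible
and admissible. The matrix $X^{T^*}$ is the only optimal plan, and the potentials
of $T^*$ are the only minimizer in \eqref{eq:dual}.
\end{enumerate}
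\end{lemma}

\begin{proof}
If we fix one potential, the polyhedron in \eqref{eq:dual} contains no line.
Hence the minimum is attained at one of its finitely many vertices, and $M$ is a
minimum of finitely many linear functions of $x$. The bound follows from
\eqref{eq:def}.

For generic $x$, the support of any plan connects $V$, because each of its
components $S$ has $x_S=0$. Almost surely no alternating sum of weights along a
cycle vanishes, so a set of tight edges never contains a cycle. By complementary
slackness, the support of each optimal plan is contained in the tight set of each
minimizer. Thus, all these sets are equal to one tree, which is feasible and
admissible. Conversely, any such tree yields an optimal plan.
\end{proof}

For potentials $(u,v)$, put
$$Z=\sum_{i,j}e^{-u_i-v_j},\qquad p_i=\frac{e^{-u_i}}{\sum_{l\in R}e^{-u_l}},\qquad
q_j=\frac{e^{-v_j}}{\sum_{l\in C}e^{-v_l}} .$$
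Then $u_i+v_j=-\log(Zp_iq_j)$. For the potentials of $T^*$, we therefore have
\begin{equation}\label{eq:value}
M=-A\log Z-\sum_ia_i\log p_i-\sum_jb_j\log q_j .
\end{equation}
We write $d_w=d_w(T)$ for the degree of $w\in V$ in $T$, and $\mathrm{Gamma}(r)$ for
the Gamma law with shape $r$ and scale one.

\begin{theorem}\label{thm:law}
Let $x$ be generic and $T\in\TT(x)$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:tree}
\Prob(T^*=T)=\frac{1}{(N-2)!}\prod_{w\in V}(d_w-1)! .
\end{equation}
\item Given $T^*=T$, the variables $Z$, $p$ and $q$ are independent with
$$Z\sim\mathrm{Gamma}(N-1),\quad p\sim\mathrm{Dirichlet}\big((d_i)_{i\in R}\big),\quad
q\sim\mathrm{Dirichlet}\big((d_j)_{j\in C}\big).$$
\item Given $T^*=T$ and $(Z,p,q)$, the variables $e^{-G_{ij}}-Zp_iq_j$,
$(i,j)\notin T$, are independent and standard exponential.
\end{enumerate}
\end{theorem}

\begin{proof}
Up to a null set, $T^*=T$ if and only if $T$ is admissible. Fix a column $j_0$ and
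normalize $v_{j_0}=0$. The linear map $(u,v)\mapsto(u_i+v_j)_{(i,j)\in T}$ on
$\R^{N-1}$ has determinant $\pm1$. To see this, root $T$ at $j_0$, pair each other
vertex with the edge to its parent and order the vertices by their depth; the
matrix becomes triangular with unit diagonal.

An edge of $T$ contributes the Gumbel density $e^{-g}\exp(-e^{-g})$ at
$g=u_i+v_j$. Any other edge satisfies its constraint with probability
$\exp(-e^{-g})$. Hence, on the event that $T$ is admissible, its potentials have
the Lebesgue density
$$\prod_{(i,j)\in T}e^{-u_i-v_j}\prod_{i,j}\exp\big(-e^{-u_i-v_j}\big)
=Z^{N-1}e^{-Z}\prod_ip_i^{d_i}\prod_jq_j^{d_j}.$$
Let $U=\sum_ie^{-u_i}$, and let $\rd p$ and $\rd q$ denote Lebesgue measure in all
but one coordinate of the respective simplex. Then
$$\rd u=\frac{\rd U}{U}\,\frac{\rd p}{\prod_ip_i},\qquad \rd v=\frac{\rd q}{\prod_jq_j}.$$
As $Z=U/q_{j_0}$, we may replace $\rd U/U$ by $\rd Z/Z$ for fixed $q$. So, on
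$\{T^*=T\}$, the triple $(Z,p,q)$ has the density
\begin{equation}\label{eq:density}
Z^{N-2}e^{-Z}\prod_ip_i^{d_i-1}\prod_jq_j^{d_j-1}.
\end{equation}
This gives the second assertion. Since $\sum_id_i=\sum_jd_j=N-1$, the total mass of
\eqref{eq:density} is
$$\Gamma(N-1)\cdot\frac{\prod_i\Gamma(d_i)}{\Gamma(N-1)}\cdot
\frac{\prod_j\Gamma(d_j)}{\Gamma(N-1)},$$
which is \eqref{eq:tree}. Finally, given the weights on $T$, the remaining
$e^{-G_{ij}}$ are independent standard exponential variables, and admissibility
conditions each of them to exceed $Zp_iq_j$. The third assertion follows from
lack of memory.
\end{proof}

Integrating \eqref{eq:value} against \eqref{eq:density} gives the law of $M$ as a
sum over trees. Let $\psi=\Gamma'/\Gamma$.

\begin{corollary}\label{cor:sums}
For generic $x$ and $t\le0$, we have
\begin{align}
\E e^{tM}&=\frac{1}{\Gamma(N-1-tA)}\sum_{T\in\TT(x)}\prod_{w\in V}\Gamma(d_w-t|x_w|),\label{eq:mgf}\\
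\E M&=\sum_{T\in\TT(x)}\frac{\prod_w(d_w-1)!}{(N-2)!}
\Big(A\psi(N-1)-\sum_{w\in V}|x_w|\psi(d_w)\Big).\label{eq:meansum}
\end{align}
In particular, the case $t=0$ reads
\begin{equation}\label{eq:count}
\sum_{T\in\TT(x)}\prod_{w\in V}(d_w-1)!=(N-2)! .
\end{equation}
\end{corollary}

\begin{remark}
The product in \eqref{eq:count} is the number of embeddings of $T$ into the oriented
plane. So \eqref{eq:count} is the count of weighted plane trees due to
\citet{kochetkov}. By \eqref{eq:tree}, $T^*$ has the law of a uniformly chosen
weighted plane tree whose embedding has been forgotten.
\end{remark}

\section{Cyclic orders and the law of the optimal plan}\label{sec-stack}

The set $\TT(x)$ depends on the margins in a complicated way. Nevertheless, the
law \eqref{eq:tree} is produced by a simple rule that does not look at the
weights. It is a variant of the coding of trees by last-in-first-out queues
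\citep[cf.][]{lglj}.
\medskip

Let $x$ be generic. We call an ordering $w_1,\ldots,w_N$ of $V$ \emph{positive} if
$x_{w_1}+\cdots+x_{w_k}>0$ for $1\le k<N$. Every cyclic order has exactly one
positive rotation, namely the one that starts after the minimum of the partial
sums. So there are $(N-1)!$ positive orderings.

Given a positive ordering, we start with an empty stack and process the vertices
in turn. A row puts its supply on top of the stack, and a column removes its
demand from the top. The \emph{stack plan} records how much of the supply of $i$
is removed by $j$.

\begin{theorem}\label{thm:stack}
For generic margins, the optimal plan has the same law as the stack plan of a
uniformly chosen positive ordering.
\end{theorem}

\begin{proof}
Let $T\in\TT(x)$ and choose an edge $(i,j)\in T$. Deleting it leaves two trees
rooted at $i$ and $j$, in which each vertex $w$ has $d_w-1$ children. Choose an
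order $c_1,\ldots,c_r$ of the children of each $w$, and define words recursively
by
$$\omega(w)=\begin{cases}w\,\omega(c_1)\cdots\omega(c_r),&w\in R,\\
\omega(c_1)\cdots\omega(c_r)\,w,&w\in C.\end{cases}$$
Let $f_w>0$ be the entry of $X^T$ on the edge from $w$ to its parent, with
$f_i=f_j=X^T_{ij}$. Then $|x_w|=f_w+\sum_lf_{c_l}$.

We claim that processing $\omega(w)$ ships the amounts $X^T$ within the subtree of
$w$ and has just one further effect. If $w$ is a row, it leaves $f_w$ units of its
supply on top of the stack. If $w$ is a column, it removes the top $f_w$ units of
the previous stack, provided that they are present. This follows by induction
from the leaves. A row deposits $|x_w|$ units, of which its children remove
$\sum_lf_{c_l}$. The children of a column deposit $\sum_lf_{c_l}$ units, and the
column removes these and $f_w$ more.

Consequently, the ordering $\omega(i)\omega(j)$ has non-negative partial sums. It is
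positive by genericity, and its stack plan is $X^T$. The ordering determines $T$
through this plan, the edge $(i,j)$ through its first and last letters, and the
order of the children through their order of appearance. Thus, at least
$(N-1)\prod_w(d_w-1)!$ positive orderings have the stack plan $X^T$. By
\eqref{eq:count}, these numbers add up to $(N-1)!$, so there are no others.
Division by $(N-1)!$ gives \eqref{eq:tree}.
\end{proof}

Theorems \ref{thm:law} and \ref{thm:stack} lead to a procedure that samples the
solution without any optimization.
\begin{enumerate}
\item Draw a uniform permutation of $V$, rotate it to a positive ordering and
compute the stack plan. Let $T$ be its support.
\item Draw $Z$, $p$ and $q$ as in Theorem \ref{thm:law}, and compute $M$ from
\eqref{eq:value}.
\item If the weights are wanted too, put $G_{ij}=-\log(Zp_iq_j)$ on $T$ and
$G_{ij}=-\log(Zp_iq_j+E_{ij})$ elsewhere, with independent standard exponential
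$E_{ij}$.
\end{enumerate}
The first two steps need $O(N)$ arithmetic operations and random variates.

\section{Results in the case of arbitrary margins}\label{sec-margins}

The set $\TT(x)$ changes only when $x$ crosses a hyperplane $\{x_S=0\}$. By
\eqref{eq:count}, the effect of such a crossing turns out to depend on $S$ only
through $|S|$. This determines the expected optimum (Theorem \ref{thm:mean}) and
the expected number of pivots of a simplex method (Theorem \ref{thm:pivots}). The
proofs are given in Section \ref{sec-calc}.

\begin{theorem}\label{thm:mean}
Formula \eqref{eq:mean} holds for $N\ge3$ and all margins. Equivalently, if $B_k$
is the sum of $k$ entries of $x$ drawn without replacement, then
\begin{equation}\label{eq:bridge}
\E M=(\gamma+H_{N-3})A-\sum_{k=2}^{N-2}
\frac{N(N-1)(N-2)}{2k(k-1)(N-k)(N-k-1)}\,\E B_k^+ .
\end{equation}
\end{theorem}

In the limit, sampling without replacement turns into a random walk.

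\begin{corollary}\label{cor:limit}
Consider uniformly bounded margins with $N\to\infty$ such that the empirical
distribution of $(x_w)_{w\in V}$ converges weakly. Let $\xi_1,\xi_2,\ldots$ be
independent variables with the limit law. Then
$$\frac{\E M-A\log N}{N}\longrightarrow
2\gamma\,\E\xi_1^+-\sum_{k=2}^\infty\frac{\E(\xi_1+\cdots+\xi_k)^+}{k(k-1)} .$$
\end{corollary}

Next, we consider the parametric dual simplex method. Let $m,n\ge2$, let all
supplies and demands be positive, and fix a row $i_0$. For $\tau\in(0,1]$, let
$x(\tau)$ be the margins in which each row $i\ne i_0$ supplies $\tau a_i$, the
demands are unchanged, and $i_0$ supplies the rest.

The method starts from the tree that joins $i_0$ to all columns and joins every
other row $i$ to the column maximizing $G_{ij}-G_{i_0j}$. This tree is admissible,
and it is feasible for small $\tau$. Then $\tau$ is increased to one. Whenever the
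entry \eqref{eq:flow} of an edge reaches zero, a \emph{pivot} is made. The edge is
removed, and the potentials of one component are shifted, in the direction that
makes this edge slack, until another edge becomes tight. That edge enters the
tree.

\begin{theorem}\label{thm:pivots}
Assume that the ratios $b_S/a_S$ are distinct and different from one, where $S$
runs through the subsets of $V\setminus\{i_0\}$ that contain a row and a column.
Let $\pi_k$ be the proportion of $k$-subsets $S$ of $V\setminus\{i_0\}$ that contain
a column and satisfy $x_S>0$. Then the method almost surely ends with $T^*$, and
the expected number of pivots is
$$(N-1)\sum_{k=2}^{N-2}\frac{\pi_k}{k}\ \le\ N\log N .$$
\end{theorem}

\begin{remark}
The assumption only excludes ties, and it holds for Lebesgue almost all margins.
The related successive shortest path method can take exponentially many steps in
the worst case \citep{zadeh}. For that method, \citet{brunsch} bound the expected
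number of steps by a multiple of the number of nodes times the number of edges,
which is $Nmn$ here. Their bound covers general networks and independent costs
with bounded densities on $[0,1]$, whereas Theorem \ref{thm:pivots} is specific to
Gumbel weights.
\end{remark}

\section{The case of unit supplies}\label{sec-unit}

Now each row is assigned to one column, and column $j$ receives exactly $b_j$ rows.
These margins are not generic in general. After a small perturbation, however,
the sum \eqref{eq:mgf} can be evaluated by Cayley's formula.

\begin{theorem}\label{thm:unit}
Let $a_i=1$ for all $i$, and let the $b_j$ be positive integers with sum $m$. For
complex $t$ with $\operatorname{Re}t<1$ and $\theta=1-t$, we have
\begin{equation}\label{eq:product}
\E e^{tM}=\Gamma(\theta)^m\,\frac{m!}{\Gamma(1+m\theta)}
\prod_{j\in C}\frac{\Gamma(1+b_j\theta)}{b_j!} .
\end{equation}
Equivalently,
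\begin{equation}\label{eq:identity}
M-m\log Y\ \stackrel{D}{=}\ \sum_{i\in R}G_i-\sum_{j\in C}b_j\log Y_j,
\end{equation}
where $Y\sim\mathrm{Gamma}(m+1)$, $Y_j\sim\mathrm{Gamma}(b_j+1)$, the $G_i$ are
standard Gumbel, and the variables on each side are independent.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Fix a column $j_0$ and
$0<\varepsilon<1/n$. Replace $b_j$ by $b_j+\varepsilon$ for $j\ne j_0$, and $b_{j_0}$
by $b_{j_0}-(n-1)\varepsilon$. For $S\not\ni j_0$, the perturbed sum is
$x_S-\varepsilon|S\cap C|$. Here $x_S$ is an integer and
$0\le\varepsilon|S\cap C|<1$. So the sum vanishes only for $S=\emptyset$, and the
perturbed margins are generic.

We first determine the feasible trees. Root a tree at $j_0$. For $w\ne j_0$, let
$\delta_w$ be the sum of the unperturbed $x$ over $w$ and its descendants. By
\eqref{eq:flow}, the tree is feasible if and only if $\delta_i\ge1$ for all rows and
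$\delta_j\le0$ for all columns $j\ne j_0$. Since $\delta_i=1+\sum_j\delta_j$, summed
over the children of $i$, this is equivalent to $\delta_i=1$ and $\delta_j=0$
throughout. By induction from the leaves, the latter holds if and only if every
column $j$ has exactly $b_j$ children.

Thus, a feasible tree is given by two parent maps. The map $\sigma:R\to C$ takes
the value $j$ exactly $b_j$ times. The map $\varphi:C\setminus\{j_0\}\to R$ is such
that $\sigma\circ\varphi$ is the parent map of a tree on $C$ with root $j_0$. The
degrees are
$$d_{j_0}=b_{j_0},\qquad d_j=b_j+1\quad(j\ne j_0),\qquad d_i=1+|\varphi^{-1}(i)| .$$
The weighted Cayley formula states that the sum of
$\prod_{j\ne j_0}z_{\mathrm{parent}(j)}$ over all trees on $C$ with root $j_0$ is
$z_{j_0}(\sum_jz_j)^{n-2}$. With $z_j=\sum_{i:\sigma(i)=j}y_i$, it gives, for fixed
$\sigma$,
\begin{equation}\label{eq:cayley}
\sum_\varphi\prod_iy_i^{d_i-1}=\Big(\sum_{i:\,\sigma(i)=j_0}y_i\Big)\Big(\sum_iy_i\Big)^{n-2}.
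\end{equation}
Let $t\le0$. We integrate \eqref{eq:cayley} against
$\prod_iy_i^{\theta-1}e^{-y_i}$ over $(0,\infty)^m$ and obtain, by symmetry,
$$\sum_\varphi\prod_i\Gamma(d_i-t)
=\Gamma(\theta)^m\,\frac{b_{j_0}}{m}\,\frac{\Gamma(m\theta+n-1)}{\Gamma(m\theta)} .$$
Now let $\varepsilon\to0$ in \eqref{eq:mgf}. Dominated convergence applies, because
$e^{tM}\le\max_{i,j}e^{tmG_{ij}}$. There are $m!/\prod_jb_j!$ maps $\sigma$, and
$N-1-tA=m\theta+n-1$. Hence
$$\E e^{tM}=\frac{m!}{\prod_jb_j!}\,\Gamma(\theta)^m\,
\frac{b_{j_0}\Gamma(b_{j_0}\theta)}{m\,\Gamma(m\theta)}\prod_{j\ne j_0}\Gamma(1+b_j\theta),$$
which is \eqref{eq:product} for $t\le0$.

Since $\E e^{tG_i}=\Gamma(\theta)$ and $\E Y_j^{-tb_j}=\Gamma(1+b_j\theta)/b_j!$, and
likewise for $Y$, both sides of \eqref{eq:identity} have the same finite moment
generating function for $t\le0$. So they have the same law. The right-hand side
has finite exponential moments of every order below one. By independence, so has
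$M$, and \eqref{eq:identity} yields \eqref{eq:product} for $\operatorname{Re}t<1$.
\end{proof}

For $m=n$ and $b_j=1$, Theorem \ref{thm:unit} is formula \eqref{eq:assignment}.

\begin{corollary}\label{cor:assignment}
The maximum $M_n$ of the $n\times n$ assignment problem has the following
properties.
\begin{enumerate}
\item $\E M_n=n(H_n+\gamma-1)$ and
$\operatorname{Var}M_n=n(\pi^2/3-1)-n^2\sum_{k>n}k^{-2}$.
\item The Kolmogorov distance between the standard normal law and the law of
$$\frac{M_n-n(\log n+2\gamma-1)}{\sqrt{(\pi^2/3-2)\,n}}$$
is $O(n^{-1/2})$.
\item $M_n/n-\log n$ satisfies a large deviation principle with speed $n$ and rate
function $z\mapsto\sup_{t<1}(tz-\Lambda(t))$, where
$$\Lambda(t)=2\log\Gamma(1-t)+t\log(1-t)-t .$$
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows by differentiating the logarithm of \eqref{eq:assignment}
at zero. By Stirling's formula,
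$$\E e^{t(M_n-n\log n)}=(1-t)^{-1/2}e^{n\Lambda(t)}\big(1+O(1/n)\big)$$
locally uniformly in $\operatorname{Re}t<1$. We have $\Lambda'(0)=2\gamma-1$ and
$\Lambda''(0)=\pi^2/3-2>0$. By the quasi-power theorem \citep[Thm.~1]{hwang}, an
expansion of this form in a complex neighbourhood of zero implies a normal
approximation with mean $n\Lambda'(0)$, variance $n\Lambda''(0)$ and error
$O(n^{-1/2})$. This is the second part.

For $t\ge1$, we have $\E e^{tM_n}=\infty$, as $M_n$ is at least the weight of a
fixed assignment. On $(-\infty,1)$, the function $\Lambda$ is differentiable, and
both $\Lambda$ and $\Lambda'$ tend to infinity at one. So the G\"artner--Ellis
theorem \citep[Thm.~2.3.6]{dz} gives the third part.
\end{proof}

We will also need the potentials that the perturbation selects.

\begin{lemma}\label{lem:square}
Consider the assignment problem with $n\ge2$ and fix a column $j_0$. There is a
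random admissible tree in which $j_0$ has degree one, all other columns have
degree two, and whose potentials minimize \eqref{eq:dual}. The corresponding $Z$,
$p$ and $q$ are independent, $Z\sim\mathrm{Gamma}(2n-1)$, $p$ is uniform on the
simplex, and $q$ is Dirichlet with parameter one at $j_0$ and two elsewhere.
\end{lemma}

\begin{proof}
Take $T^*$ for the perturbed margins in the proof of Theorem \ref{thm:unit}. It has
the stated degrees. It contains the perfect matching $\sigma$, so its potentials
are optimal for the unperturbed margins too. Now sum \eqref{eq:density} over all
feasible trees. Only the factor involving $p$ depends on the tree. By
\eqref{eq:cayley}, this factor sums to
$\sum_\sigma p_{\sigma^{-1}(j_0)}=(n-1)!$, which does not depend on $p$.
\end{proof}

\begin{remark}
For unit supplies, the vectors $(1/q_j)_{j\in C}$ belonging to the minimizers of
\eqref{eq:dual}, or equivalently the vectors $q$, describe the random polytope in
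Dempster's model for multinomial inference. In that setting, the Dirichlet law of
the extreme vector $q$ is known \citep[see][]{dempster,jacob}.
\end{remark}

\section{Approximation in the case of other weight distributions}\label{sec-approx}

We now replace the Gumbel law by a distribution function $F$. With the quantile
function $F^{\leftarrow}$, let
$$h(g)=F^{\leftarrow}\big(\exp(-e^{-g})\big),\qquad W_{ij}=h(G_{ij}).$$
Then the $W_{ij}$ are independent with distribution function $F$. Let $M^W$ be the
optimum \eqref{eq:def} for these weights. We bound $M^W$ from below by the plan,
and from above by the potentials, of the Gumbel problem.
\medskip

Assume that $F$ lies in the max-domain of attraction of the Gumbel law. Then there
is a function $\alpha>0$ such that
$$r_s(y):=\frac{h(s+y)-h(s)}{\alpha(s)}\longrightarrow y,\qquad s\to\infty,$$
and $t\mapsto\alpha(\log t)$ is slowly varying. Moreover, for each $\varepsilon>0$
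there is an $s_0$ with
\begin{equation}\label{eq:drees}
|r_s(y)-y|\le\varepsilon e^{|y|/8}\qquad\text{whenever }s\ge s_0,\ s+y\ge s_0 .
\end{equation}
These facts are Theorems 1.1.6 and B.2.18 and the accompanying results in
Appendix~B.2 of \citet{dhf}, applied to the tail-equivalent distribution function
$(1+\log F)^+$.

\begin{theorem}\label{thm:universal}
Let $F$ have a finite first moment and lie in the Gumbel domain of attraction. Fix
$K$ and put $s=\log N$. As $N\to\infty$,
$$\E\big|M^W-Ah(s)-\alpha(s)(M-As)\big|=o\big(A\alpha(s)\big),$$
uniformly over all $m,n$ and all margins with $\max_w|x_w|\le KA/N$.
\end{theorem}

\begin{proof}
We may assume that $A=1$. By the first part of Lemma \ref{lem:basic}, which holds
for any weights, we may also assume that $x$ is generic, after increasing $K$. Put
$y_{ij}=G_{ij}-s$. Let $M'=M-s$ and $M''=(M^W-h(s))/\alpha(s)$ be the optima for the
weights $y_{ij}$ and $r_s(y_{ij})$. We have to show that $\E|M''-M'|\to0$.

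The optimal potentials for the weights $y_{ij}$ are $u_i=-\log(Zp_i)$ and
$v_j=-\log(Nq_j)$. Let
$$Q=\sum_ia_ie^{|u_i|/2}+\sum_jb_je^{|v_j|/2}.$$
Given $T^*$, we have $Zp_i\sim\mathrm{Gamma}(d_i)$ and $Zq_j\sim\mathrm{Gamma}(d_j)$.
Thus $\E e^{u_i/2}\le\sqrt\pi$. As $Z$ is independent of $q$ and
$\E Z^{-1/2}\ge N^{-1/2}$, also $\E e^{v_j/2}\le\sqrt\pi$. Further,
$\sum_ia_ie^{-u_i}\le KZ/N$ and $\sum_jb_je^{-v_j}\le K$. By Jensen's inequality,
$\E Q\le2(\sqrt\pi+\sqrt K)$.

For the upper bound, fix $\varepsilon,L>0$, and let $N$ be so large that
$s-2L\ge s_0$. Put $u_i'=\max(u_i,-L)$ and $v_j'=\max(v_j,-L)$. Since $r_s$ is
non-decreasing, \eqref{eq:drees} gives
$$r_s(y_{ij})\le r_s(u_i'+v_j')\le
\big(u_i'+\varepsilon e^{|u_i|/2}\big)+\big(v_j'+\varepsilon e^{|v_j|/2}\big).$$
From $z^+\le e^{z/2}$ we get $u_i'-u_i\le e^{-L/2}e^{|u_i|/2}$, and likewise for
$v_j$. By weak duality,
\begin{equation}\label{eq:upper}
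M''\le M'+(\varepsilon+e^{-L/2})Q .
\end{equation}

For the lower bound, let $X$ be the optimal plan for the Gumbel weights. On its
support, $y_{ij}=u_i+v_j$, so that
\begin{equation}\label{eq:planmoment}
\sum_{i,j}X_{ij}e^{|y_{ij}|/4}\le Q .
\end{equation}
We use \eqref{eq:drees} where $G_{ij}\ge s_0$, and $y_{ij}\le0$ elsewhere. This
yields
\begin{equation}\label{eq:lower}
M''\ge M'-\varepsilon Q-P,\qquad
P=\sum_{i,j}X_{ij}\,\frac{h(s)-h(G_{ij})}{\alpha(s)}\,\mathbf 1_{\{G_{ij}<s_0\}}\ge0 .
\end{equation}
Given the other weights, $X_{ij}$ is a non-decreasing function of $G_{ij}$, being
the derivative of the convex function $M$. The factor $h(s)-h(G_{ij})$ is
non-increasing. So the two are non-positively correlated given $G_{ij}<s_0$, and
$$\E P\le\Big(|r_s(s_0-s)|+\frac{\E[h(s_0)-h(G)\mid G<s_0]}{\alpha(s)}\Big)
\,\E\sum_{i,j}X_{ij}\mathbf 1_{\{G_{ij}<s_0\}},$$
where $G$ is standard Gumbel. The first factor is $O(N^{1/8})$ by \eqref{eq:drees},
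the moment assumption and slow variation. The second is at most
$e^{-(s-s_0)/4}\,\E Q=O(N^{-1/4})$ by \eqref{eq:planmoment}. Hence $\E P\to0$. The
assertion follows from \eqref{eq:upper} and \eqref{eq:lower}, since $\varepsilon$
and $L$ are arbitrary.
\end{proof}

\begin{remark}
Together with Theorem \ref{thm:mean}, this gives $\E M^W$ to second order, for
example for Gaussian, Gamma and lognormal weights. For the assignment problem, we
obtain
$$\E M_n^W=n\,h(\log n)+\big(2\gamma-1+o(1)\big)\,n\,\alpha(\log n).$$
\end{remark}

For exponential weights, the error in the assignment problem even stays bounded.

\begin{proposition}\label{prop:exp}
Let $F$ be the standard exponential distribution function and $n\ge2$. With $Z$,
$p$, $q$ from Lemma \ref{lem:square}, put $\Delta=Z\|p\|_2\|q\|_2/2$. Then
$$0\le M_n^W-M_n\le\Delta\qquad\text{and}\qquad\E\Delta\le\sqrt3 .$$
In particular, $\E M_n^W=n(\log n+2\gamma-1)+O(1)$, and
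$(M_n^W-\E M_n^W)/\sqrt n$ converges in distribution to a centred normal law with
variance $\pi^2/3-2$.
\end{proposition}

\begin{proof}
With $z=e^{-g}$, we have $h(g)-g=\log(z/(1-e^{-z}))\in[0,z/2]$. As $h$ is increasing,
the potentials of Lemma \ref{lem:square} satisfy
\begin{equation}\label{eq:sandwich}
G_{ij}\le W_{ij}\le h(u_i+v_j)\le u_i+v_j+Zp_iq_j/2 .
\end{equation}
By the Cauchy--Schwarz inequality, the last terms sum to at most $\Delta$ along any
matching. This proves the bounds on $M_n^W-M_n$. Further,
$$\E\|p\|_2^2=\frac{2}{n+1},\qquad\E\|q\|_2^2=\frac{3n-2}{n(2n-1)}\le\frac{3}{2n},\qquad\E Z=2n-1,$$
so $\E\Delta\le\sqrt3$ by independence. The rest follows from Corollary
\ref{cor:assignment}.
\end{proof}

\section{Application to the assignment game}\label{sec-game}

In the assignment game of \citet{ss}, the rows are $n$ workers, the columns are
$n$ firms, and $W_{ij}\ge0$ is the productivity of a pair. The core consists of all
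wages $u_i\ge0$ and profits $v_j\ge0$ with $u_i+v_j\ge W_{ij}$ that add up to
$M_n^W$. One core allocation is best for all firms at once. In it, firm $j$
receives $M_n^W-M_{n,j}^W$, where $M_{n,j}^W$ is the maximal weight of a matching
without $j$ \citep{demange,leonard}. Let $\bar u_n$ be the average wage in this
allocation.

For uniform productivities, \citet{hr} determined the order of the workers' share
of the surplus. They left unbounded productivities largely to simulation and
conjecture. The exponential case can now be settled.

\begin{theorem}\label{thm:game}
For independent standard exponential productivities,
$$\E\bar u_n=\log\log n+O(1),\qquad\text{and hence}\qquad
\frac{n\,\E\bar u_n}{\E M_n^W}\sim\frac{\log\log n}{\log n}.$$
\end{theorem}

\begin{proof}
Take the tree and the potentials $(u,v)$ of Lemma \ref{lem:square}. Let $M_{n,j_0}$
be the maximal Gumbel weight of a matching that covers exactly the columns
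$j\ne j_0$. If such a matching omits row $i$, its weight is at most
$M_n-u_i-v_{j_0}$. This bound is attained for every $i$: delete the leaf $j_0$, root
the tree at $i$ and match each column to its only child. Therefore,
$$M_n-M_{n,j_0}=\min_i(u_i+v_{j_0})=-\log(Zq_{j_0})-\log\max_ip_i .$$
Here $Zq_{j_0}$ is standard exponential, and $p$ has the law of
$(E_i/\sum_lE_l)_{i\le n}$ for independent standard exponential $E_i$. With
$E^*=\max_iE_i$, it follows that
\begin{equation}\label{eq:marginal}
\E(M_n-M_{n,j_0})=\gamma+\psi(n)-\E\log E^*=H_{n-1}-\E\log E^* .
\end{equation}
As $E^*$ has the law of $\sum_{k\le n}E_k/k$, concavity of the logarithm gives
$$\log H_n-\gamma\le\E\log E^*\le\log H_n .$$

Since the productivities are non-negative, $M_{n,j_0}^W$ is attained by a matching
that covers all columns $j\ne j_0$. So \eqref{eq:sandwich} yields
$0\le M_{n,j_0}^W-M_{n,j_0}\le\Delta$. By symmetry among the firms, Proposition
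\ref{prop:exp}, Corollary \ref{cor:assignment} and \eqref{eq:marginal},
\begin{align*}
\E\bar u_n&=\frac{\E M_n^W}{n}-\E\big(M_n^W-M_{n,j_0}^W\big)\\
&=(H_n+\gamma-1)-H_{n-1}+\E\log E^*+O(1)=\log\log n+O(1).\qedhere
\end{align*}
\end{proof}

\section{Summary and Discussion}\label{sec-discussion}

With Gumbel weights, the optimal plan, the dual potentials and the optimal value of
the transportation problem have an explicit joint law. The expected value is a
weighted sum of the imbalances $(x_S)^+$, with weights that depend only on $|S|$.
For unit supplies, the moment generating function is a ratio of Gamma functions.

Two properties of the Gumbel law are responsible for this. The ratio of its density
to its distribution function at $u_i+v_j$ is a product of a row term and a column
term. And the probability that all constraints hold depends on the potentials only
through $Z$. Both fail for minimization with exponential costs, and we do not
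obtain a formula for that transportation problem.

For other weights in the Gumbel domain of attraction, the formulae remain valid to
second order, provided that no margin is much larger than the average. Our limit
laws for the fluctuations are restricted to the assignment problem. For arbitrary
margins, \eqref{eq:value} and Theorem \ref{thm:stack} reduce that question to the
degrees in the stack plan, which we have not analysed further.

\section{Calculations in the case of arbitrary margins}\label{sec-calc}

It remains to prove Theorem \ref{thm:mean}, Corollary \ref{cor:limit} and Theorem
\ref{thm:pivots}. We first describe how $\TT(x)$ changes at a hyperplane.

A \emph{split} is an unordered pair $\{S,S^c\}$ with $\emptyset\ne S\ne V$. Distinct
splits define distinct hyperplanes $\{x_S=0\}$ of the space $\{x_V=0\}$. We call
margins $y$ with positive supplies and demands a \emph{simple point} if $y_S=0$ for
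exactly one split. Then $S$ and $S^c$ both contain a row and a column, and the
restrictions $y|_S$ and $y|_{S^c}$ are generic margins.

\begin{lemma}\label{lem:wall}
Let $y$ be a simple point with split $\{S,S^c\}$. For $x$ close to $y$ with
$x_S\ne0$, the set $\TT(x)$ is the disjoint union of $\TT(y)$ and the set of trees
$$T_1\cup T_2\cup\{(i,j)\},\qquad T_1\in\TT(y|_S),\quad T_2\in\TT(y|_{S^c}),$$
where $i\in S$ and $j\in S^c$ if $x_S>0$, and $i\in S^c$ and $j\in S$ if $x_S<0$.
\end{lemma}

\begin{proof}
Each edge of a tree induces a split, and different edges induce different splits.
For all splits other than $\{S,S^c\}$, the sign in \eqref{eq:flow} is the same for
$x$ and $y$. So a tree in which no edge induces $\{S,S^c\}$ is feasible for $x$ if
and only if it is feasible for $y$, and $\TT(y)$ contains only such trees.

Any other tree has the form $T_1\cup T_2\cup\{(i,j)\}$ with spanning trees $T_1$ of
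$S$ and $T_2$ of $S^c$. The entry on $(i,j)$ is positive exactly under the stated
condition. For an edge of $T_1$, the component of its row in the whole tree is its
component in $T_1$, possibly together with $S^c$. As $y_{S^c}=0$, both have the same
$y$-sum. Hence the entries on $T_1$ are positive if and only if
$T_1\in\TT(y|_S)$. The same holds for $T_2$.
\end{proof}

In the situation of the lemma, put $k=|S|$, $e_1=k-1$ and $e_2=N-k-1$. Let $d_w$ now
denote the degrees in the forest $T_1\cup T_2$, and let $\Omega=\prod_w(d_w-1)!$. The
degrees of the rows in $S$ add up to $e_1$, and so do those of the columns in $S$.
For $S^c$, both sums are $e_2$. By \eqref{eq:tree}, and by \eqref{eq:count} applied
to $y|_S$ and $y|_{S^c}$,
\begin{equation}\label{eq:forest}
\Prob\big(T^*=T_1\cup T_2\cup\{(i,j)\}\big)=\frac{\Omega\,d_id_j}{(N-2)!},\qquad
\sum_{T_1,T_2}\Omega=(k-2)!\,(N-k-2)! .
\end{equation}

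\begin{proof}[Proof of Theorem \ref{thm:mean}]
Put $c_k=(k-2)!\,(N-k-2)!/(N-3)!$ and
$$\Phi(x)=\frac12\sum_{k=2}^{N-2}c_k\sum_{|S|=k}(x_S)^+ .$$
We show that $\E M+\Phi$ is linear. The hyperplanes $\{x_S=0\}$ cut the convex cone
of positive margins into finitely many open chambers. On each of them, $\Phi$ is
linear, and so is $\E M$ by \eqref{eq:meansum}.

Let $y$ be a simple point, and let $L_+$ and $L_-$ be the linear forms that
represent $\E M$ near $y$ for $x_S>0$ and $x_S<0$. The trees in $\TT(y)$ contribute
equally to both. Fix $T_1$ and $T_2$, and put
$\ell=A\psi(N-1)-\sum_w|x_w|\psi(d_w)$. Since $\psi(d+1)=\psi(d)+1/d$, the trees
built on this forest contribute to $L_+$ the amount $\Omega/(N-2)!$ times
$$\sum_{i\in S\cap R}\ \sum_{j\in S^c\cap C}d_id_j\Big(\ell-\frac{a_i}{d_i}-\frac{b_j}{d_j}\Big)
=e_1e_2\ell-e_2a_S-e_1b_{S^c}.$$
For $L_-$, the corresponding sum is $e_1e_2\ell-e_1a_{S^c}-e_2b_S$. As
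$a_S-b_S=b_{S^c}-a_{S^c}=x_S$, the difference of the two sums is $-(N-2)x_S$. By
\eqref{eq:forest},
$$L_+-L_-=-c_kx_S .$$
Since $c_k=c_{N-k}$, the terms of $\Phi$ belonging to $S$ and $S^c$ add up to
$c_k|x_S|/2$, and all other terms are linear near $y$. So the linear form of $\Phi$
changes by $+c_kx_S$, and that of $\E M+\Phi$ does not change.

Any two chambers can be joined by a segment that meets the hyperplanes only in
simple points. Hence $\E M+\Phi$ is one linear form on all chambers. By Lemma
\ref{lem:basic} and dominated convergence, this extends to all margins. The form
is invariant under permutations of the rows and of the columns. Averaging over
these permutations shows that it equals $\kappa A$ for a constant $\kappa$.

To find $\kappa$, let one row supply one unit, one column demand one unit, and all
other margins be zero. Then $\E M=\gamma$ and
$$\Phi=\frac12\sum_{k=2}^{N-2}\binom{N-2}{k-1}c_k
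=\frac12\sum_{k=2}^{N-2}\Big(\frac1{k-1}+\frac1{N-k-1}\Big)=H_{N-3}.$$
Thus $\kappa=\gamma+H_{N-3}$, which is \eqref{eq:mean}. Formula \eqref{eq:bridge}
follows from $\sum_{|S|=k}(x_S)^+=\binom Nk\E B_k^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Let $|x_w|\le K$ for all $w$. We have $A/N\to\E\xi_1^+$ and
$H_{N-3}-\log N\to\gamma$. Since $B_k$ is centred and $B_{N-k}$ has the law of $-B_k$,
the sum in \eqref{eq:bridge} is symmetric under $k\mapsto N-k$. After division by
$N$, the terms $k$ and $N-k$ with $k<N/2$ together equal
$$\frac{(N-1)(N-2)}{(N-k)(N-k-1)}\cdot\frac{\E B_k^+}{k(k-1)},$$
and a term with $k=N/2$ is half of this expression. The first factor is at most four
and tends to one for fixed $k$. Further, $\E B_k^+\to\E(\xi_1+\cdots+\xi_k)^+$.
Draws without replacement are non-positively correlated, so
$\E B_k^+\le K\sqrt k$. The assertion follows by dominated convergence.
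\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pivots}]
We represent each split by its part $S\not\ni i_0$. Then $x(\tau)_S=\tau a_S-b_S$.
This vanishes for some $\tau\in(0,1]$ if and only if $S$ contains a column and
$x_S>0$. In that case, the zero is $\tau_S=b_S/a_S<1$, and $y=x(\tau_S)$ is a simple
point by assumption. In particular, $2\le|S|\le N-2$.

Suppose that the current tree is feasible and admissible just before $\tau_S$. If
it belongs to $\TT(y)$, it remains so, and no pivot is made. Otherwise, by Lemma
\ref{lem:wall}, it has the form $T_1\cup T_2\cup\{(i,j)\}$ with $i\in S^c$ and
$j\in S$, and only the entry on $(i,j)$ reaches zero. The pivot lowers the row
potentials and raises the column potentials in $S$ until an edge from a row of $S$
to a column of $S^c$ becomes tight. The new tree is admissible, and by Lemma
\ref{lem:wall} it is feasible just after $\tau_S$. By induction, the current tree
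is almost surely the tree $T^*$ for $x(\tau)$ whenever these margins are generic.

By \eqref{eq:forest}, a pivot is made at $\tau_S$ with probability
$$\frac{e_1e_2\,(k-2)!\,(N-k-2)!}{(N-2)!}=\frac{(k-1)!\,(N-k-1)!}{(N-2)!}
=\frac{N-1}{k}\binom{N-1}{k}^{-1},$$
where $k=|S|$. There are $\pi_k\binom{N-1}{k}$ such sets of size $k$. Summation gives
the formula, and the bound follows from $\sum_{k=2}^{N-2}1/k\le\log N$.
\end{proof}

\end{document}
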